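\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{mydef}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\K}{\mathbb K}
\newcommand{\cS}{\mathcal S}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{\bf On the order and degree of Stein operators for Gaussian polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Azmoodeh, Gasbarra and Gaunt reduced the search for algebraic Stein operators of a Gaussian polynomial $Y=h(X)$ to a null controllability problem. We prove that in one variable this problem is always solvable, within an explicit horizon. If $h$ has degree $p\ge3$, a Stein operator of order at most $T\ge p$ and degree at most $m$ exists whenever $(T-p+1)(m-p+2)>\lfloor (p-1)^2/2\rfloor$. For almost every $h$ this condition is also necessary, and we find the dimension of the space of operators for every $(T,m)$. We do the same within the odd and within the even polynomials. It follows that the four formulas conjectured for the Hermite polynomial $H_p$ hold for almost every polynomial of the same degree and parity. For $H_p$ itself we determine the least order and the least degree, and prove three of the formulas as upper bounds. In two or more variables, almost no polynomial of degree at least three has an algebraic Stein operator.
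\end{abstract}

\section{Introduction}

The spaces studied in this paper are the following.

\begin{mydef}
An operator $\cS=\sum_t p_t(y)\partial^t$ with coefficients $p_t\in\R[y]$ is a \emph{polynomial Stein operator} for $Y$ if $\E[\cS f(Y)]=0$ for every test function $f$. Its \emph{order} is the largest $t$ with $p_t\ne0$, and its \emph{degree} is $\max_t\deg p_t$. We write $PSO(Y)$ for the space of these operators, and $PSO_{T,m}(Y)$ for the subspace of those with order at most $T$ and degree at most $m$.
\end{mydef}

The prototype is Stein's operator $y-\partial$ for $X\sim N(0,1)$ \cite{stein}. Extending the Malliavin--Stein method \cite{np} to higher Wiener chaoses calls for such operators for the targets $Y=h(X)$, with $h$ a polynomial, and above all for $h=H_p$. Gaunt \cite{gaunt} found operators for $H_3$ and $H_4$.

Azmoodeh, Gasbarra and Gaunt \cite{agg} introduced the subclass $APSO(Y)$ of \emph{algebraic} Stein operators. They proved that it exhausts $PSO(Y)$ in one variable, and that its elements correspond to null controls of a linear system. This gives an algorithm for each fixed $(T,m)$. They left open whether null controls always exist. For $H_p$ they proved a lower bound on the degree and conjectured that it is attained. From computations they also conjectured four formulas for the smallest pairs $(T,m)$. Their later papers treat the characterising property \cite{agg2} and the link with the Weyl algebra \cite{agg3}.

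Let $h\in\R[x]$ have degree $p\ge2$, and let $r$ be the degree of $h(x)-h(-x)$. Our results are governed by the three integers
\begin{equation}\label{eq:par}
(\tau,\mu,\nu)=\begin{cases}
\bigl(p/2,\ p/2,\ p(p-2)/8\bigr)&\text{if $h$ is an even function},\\[2pt]
\bigl(p,\ p-1,\ ((p-1)^2-p+r)/2\bigr)&\text{otherwise}.
\end{cases}
\end{equation}
Theorem \ref{thm:all} concerns every $h$. The least order is $\tau$ and the least degree is $\mu$. Every centred polynomial occurs as $p_0$ in an operator of order at most $\tau+\nu$. For $T\ge\tau$ and $m\ge\mu$,
\begin{equation}\label{eq:main}
\dim PSO_{T,m}(Y)\ \ge\ \max\{0,\ (T-\tau+1)(m-\mu+1)-\nu\}.
\end{equation}
Theorem \ref{thm:sharp}, our main result, shows that \eqref{eq:main} is optimal over the whole range of $(T,m)$. Equality holds for almost every polynomial of degree $p$, and also for almost every odd or even one. Proposition \ref{prop:multi} shows that null controllability typically fails in several variables, and answers the questions in \cite{agg} about $X_1X_2X_3$ and $X_1^2X_2^2$. We do not prove that $H_p$ itself lies outside the exceptional set of Theorem \ref{thm:sharp}. Section \ref{sec:hermite} says which parts of the conjectures remain open.

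The trade between order and degree is familiar in computer algebra. Chen and Kauers \cite{ck} gave sufficient conditions of hyperbolic shape for integrals of hyperexponential functions, a class containing $\E[\mathrm e^{\mathrm ish(X)}]$, and left the exact boundary open. Such curves are explained by removable singularities in \cite{cjks}, and Gaillard \cite{gaillard} derives them in great generality. When $h$ has $\mu$ distinct critical values, the degree bound of \cite[Theorem 1]{gaillard} at order $\tau$ is at least $\tau\mu$, asymptotically twice the sharp value $\mu+\nu$. Our proof of \eqref{eq:main} is a count in the same spirit, and its defect $\nu$ is closely related to the Calogero--Moser index studied in \cite{bg}.

The converse needs a different method. We degenerate $h$ over a non-Archimedean field and attach a monotone lattice path to each Stein operator. This strategy is inspired by the tropical arguments of Cools, Draisma, Payne and Robeva \cite{cdpr} and Jensen and Payne \cite{jp} for linear series on curves.

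Section \ref{sec:adj} studies the adjoint of a Stein operator. Section \ref{sec:main} contains the main results, and Section \ref{sec:hermite} applies them to Hermite polynomials. A sign-counting lemma is deferred to Appendix \ref{app}.

\vspace{3mm}
\noindent\emph{Note on conventions}: The test functions are those of \cite{agg}; they include the constants and $C_c^\infty(\R)$. Translating $Y$ changes neither orders nor degrees, and statements about $p_0=y$ refer to the centred target. ``Almost every'' refers to Lebesgue measure on the coefficients of $h$.

\section{Adjoint operators}\label{sec:adj}

\subsection{Stein chains and the density}

Let $\delta q=xq-q'$. For $g\in\R[x]$, let $\delta^{-1}g$ be the unique polynomial $q$ with $\delta q=g-\E[g(X)]$, and put $\Gamma g=h'\delta^{-1}g$. We identify $y$ with $h(x)$. Following \cite{agg}, the operator $\sum_{t=0}^Tp_t\partial^t$ belongs to $APSO(Y)$ if the sequence
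\[
g_0=0,\qquad g_{t+1}=\Gamma(g_t+p_t)
\]
satisfies $\E[g_t+p_t]=0$ for all $t$ and $g_T+p_T=0$. Gaussian integration by parts gives $APSO(Y)\subseteq PSO(Y)$ \cite[Section 3.1]{agg}.

Set $w=\mathrm e^{-x^2/2}$ and $\rho=w/h'$, and let $\partial=(h')^{-1}\mathrm d/\mathrm dx$ act on $\R(x)w$. Then $\partial(h'q\rho)=-(\delta q)\rho$, and any pole of $q$ is a pole of $\delta q$. Hence, for $g\in\R[x]$ and $f\in\R(x)$,
\begin{equation}\label{eq:prim}
\partial(f\rho)=-g\rho\quad\Longleftrightarrow\quad \E[g(X)]=0\ \text{ and }\ f=\Gamma g.
\end{equation}
In particular, $\partial$ is injective on $\R(x)w$. The adjoint $\cS^*=\sum_t(-\partial)^t\circ p_t$ has the same order and degree as $\cS$.

By scaling $y$ we may take $h$ monic. The branches of $x$ at $y=\infty$ are then the values of one Laurent series $x(z)=z+O(1)$ at the roots of $z^p=y$. If $p$ is even but $h$ is not, the even part of $x(z)$ starts with $-(h_r/p)z^{r-p+1}$, where $h_r$ is the coefficient of $x^r$ in $h$. In that case
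\begin{equation}\label{eq:pair}
x(z)^2-x(-z)^2\sim-\frac{4h_r}{p}z^{r-p+2},\qquad r-p+2\ \text{ odd}.
\end{equation}

The next lemma contains the equality $APSO(Y)=PSO(Y)$ of \cite{agg}, here with arbitrary real coefficients.

\begin{lem}\label{lem:adj}
The conditions $\cS\in PSO(Y)$, $\cS^*\rho=0$ and $\cS\in APSO(Y)$ are equivalent.
\end{lem}

\begin{proof}
Let $\cS\in PSO(Y)$ and write $\cS^*\rho=fw$ with $f\in\R(x)$. The operator $\cS^*$ annihilates the density of $Y$ for large $y$. If $p$ is odd or $h$ is even, this density is a multiple of one branch of $\rho$, so $f=0$. Otherwise it is a multiple of $\rho(x_+)-\rho(x_-)$, where $x_\pm=x(\pm y^{1/p})$. Were $f\neq0$, the function $\exp((x_+^2-x_-^2)/2)=f(x_+)/f(x_-)$ would be algebraic. This is impossible, because the exponent is algebraic and, by \eqref{eq:pair}, not constant.

Now let $\cS^*\rho=0$, and define $g_t\in\R(x)$ by $-g_t\rho=\sum_{k\ge t}(-\partial)^{k-t}(p_k\rho)$. Then $g_0=0$, $g_T=-p_T$ and $\partial(g_{t+1}\rho)=-(g_t+p_t)\rho$. Induction with \eqref{eq:prim} gives $\cS\in APSO(Y)$.
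\end{proof}

\subsection{Behaviour at infinity}

Put $u=x^2$ if $h$ is even and $u=x$ otherwise. The ring $B=\R[u]$ is stable under $\Gamma$, and is free over $\R[y]$ with basis $1,u,\dots,u^{\tau-1}$. Let $W\in\R(y)$ be the determinant of $\rho,\partial\rho,\dots,\partial^{\tau-1}\rho$ in the basis $\rho,u\rho,\dots,u^{\tau-1}\rho$. The degree of a rational function means its order of growth at infinity.

\begin{lem}\label{lem:inf}
\begin{itemize}
\item[(a)] $W\ne0$ and $\deg W=\nu-(\tau-1)\mu$.
\item[(b)] The monic operator $L_0\in\R(y)[\partial]$ of least order annihilating $\rho$ has order $\tau$, and its coefficients are bounded at infinity.
\item[(c)] If $\cS\in PSO(Y)$ has degree $m$, then $\deg p_0\le m-\mu+1$, with equality if $\cS$ has order $\tau$.
\end{itemize}
\end{lem}

\begin{proof}
Take the branches $x_1,\dots,x_\tau$ at infinity, keeping one of each pair $\pm x$ if $h$ is even. Put $\rho_j=\rho(x_j)$ and $\sigma_j=\partial\rho_j/\rho_j\sim-x_j^2/(py)$. Each difference $\sigma_j-\sigma_k$ has exact order $y^{(2-p)/p}$, with one kind of exception. If $p$ is even and $h$ is not, there are $p/2$ disjoint pairs with $x_k\sim-x_j$, and for them \eqref{eq:pair} gives the exact order $y^{(2-2p+r)/p}$.

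Reduce the Wronskian by
\[
\mathrm{Wr}(\rho_1,\dots,\rho_\tau)=\rho_1\,\mathrm{Wr}\bigl((\sigma_2-\sigma_1)\rho_2,\dots,(\sigma_\tau-\sigma_1)\rho_\tau\bigr).
\]
This adds $\partial\log(\sigma_j-\sigma_1)=O(1/y)$ to $\sigma_j$. For an exceptional pair $j,k>1$, it changes $\sigma_j-\sigma_k$ by
\[
\partial\log\Bigl(1+\frac{\sigma_j-\sigma_k}{\sigma_k-\sigma_1}\Bigr)=O\bigl(y^{-2/p}(\sigma_j-\sigma_k)\bigr).
\]
So the leading terms of the $\sigma_j$ and of all their differences are preserved. Iterating gives
\[
W\sim\prod_{j<k}\frac{\sigma_k-\sigma_j}{u(x_k)-u(x_j)},\qquad L_0=(\partial-\tilde\sigma_\tau)\cdots(\partial-\tilde\sigma_1),\quad\tilde\sigma_j\sim\sigma_j.
\]
Thus $\deg W$ is $-\binom{p/2}{2}$ for even $h$, and $-((p-1)^2+p-r)/2$ otherwise. This proves (a) and (b).

Give $y^i\partial^t$ the weight $i-t(p-2)/p$, and note that $\tau(p-2)/p=\mu-1$. Parts of highest weight multiply like commutative polynomials, and taking adjoints changes them only by $\partial\mapsto-\partial$. The highest part of $L_0$ contains $\partial^\tau$ and a term free of $\partial$. Since $\cS^*$ is a left multiple of $L_0$, its highest part contains a monomial with $t\ge\tau$ and $i\le m$. Its weight is therefore at most $m-\mu+1$. At order $\tau$ we have $\cS^*=A(y)L_0$ with $\deg A=m$, which gives equality.
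\end{proof}

\subsection{Highest order coefficient}

\begin{lem}\label{lem:lead}
The highest order coefficient of a nonzero $\cS\in PSO(Y)$ has degree at least $\mu$.
\end{lem}

\begin{proof}
Write $\cS^*=\sum_{t\le T}A_t\partial^t$ and fix $c\in\C$. Let $n_c$ count the distinct roots of $h=c$ or, if $h$ is even, the pairs $\pm x$ of nonzero roots. Then $\sum_c(\tau-n_c)=\mu$. The branches of $\rho$ at $c$ span a $\tau$-dimensional space of Puiseux series. Its monodromy invariants are spanned by the sums over cycles, so the power series in it form a space of dimension at most $n_c$.

We use the classical formal index (cf.\ \cite{mal}). Put $k=\max_t(t-\mathrm{ord}_cA_t)$. For large $n$, the operator $\cS^*$ maps $(y-c)^n\C[[y-c]]$ bijectively onto $(y-c)^{n-k}\C[[y-c]]$. It therefore has at least $k\ge T-\mathrm{ord}_cA_T$ independent solutions in $\C[[y-c]]$. It has at most $T$ among formal Puiseux series, whence $\mathrm{ord}_cA_T\ge\tau-n_c$. Now sum over $c$.
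\end{proof}

\section{Order and degree of Stein operators}\label{sec:main}

For $T\ge\tau$ and $m\ge\mu$ we write
\[
a=m-\mu+1,\qquad b=T-\tau+1.
\]

\subsection{Null controllability}

\begin{thm}\label{thm:all}
Let $h\in\R[x]$ have degree $p\ge2$, and let $Y=h(X)$.
\begin{itemize}
\item[(a)] The least order of a nonzero Stein operator is $\tau$, and the least degree is $\mu$.
\item[(b)] $\dim PSO_{T,m}(Y)\ge ab-\nu$. Equality holds if $a,b\ge\nu$ and $h$ has $\mu$ distinct complex critical values.
\item[(c)] There is an algebraic Stein operator with $p_0=y$, degree $\mu$ and order at most $\tau+\nu$.
\item[(d)] Every $p_0\in\R[y]$ with $\E[p_0(Y)]=0$ is the zeroth-order term of an algebraic Stein operator of order at most $\tau+\nu$.
\end{itemize}
\end{thm}

\begin{proof}
Consider the $\R[y]$-modules
\[
\cM_T=\sum_{t\le T}\partial^t(\R[y]\rho)\ \subseteq\ \cN_T=\sum_{t\le T}\partial^t(B\rho).
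\]
All dimensions are over $\R$. For $t\ge\tau$, the number $m_t=\dim\cM_t/\cM_{t-1}$ is the least degree of the highest coefficient of a Stein operator of order $t$. It is nonincreasing in $t$, and $m_t\ge\mu$ by Lemma \ref{lem:lead}.

The ideal $B'=B\cap h'\R[x]$ has codimension $\mu$ in $B$, and $\partial(B'\rho)\subseteq B\rho$. Hence $\dim\cN_t/\cN_{t-1}\le\mu$ for $t\ge1$. Comparing determinants of bases gives $\dim\cN_{\tau-1}/\cM_{\tau-1}=\deg W+\dim\cN_{\tau-1}/\cN_0$. By Lemma \ref{lem:inf}(a), for $T\ge\tau-1$,
\begin{equation}\label{eq:defect}
0\le\dim\cN_T/\cM_T\le\nu-\sum_{t=\tau}^T(m_t-\mu),
\end{equation}
with equality on the right if every $\cN_t/\cN_{t-1}$ has dimension $\mu$.

Next we claim that
\begin{equation}\label{eq:sand}
\sum_{t=\tau}^T(m+1-m_t)\le\dim PSO_{T,m}(Y)\le\sum_{t=\tau}^T\max\{0,m+1-m_t\}.
\end{equation}
The upper bound follows by filtering by order and looking at highest coefficients. For the lower bound, let $L$ be any operator of order at most $T$ and degree at most $m$. By Lemma \ref{lem:inf}(b), the coordinates of $L\rho$ in the basis $\rho,\dots,\partial^{\tau-1}\rho$ have degree at most $m$. The elements of $\cM_T$ with this property form a space of dimension at most $\tau(m+1)+\dim\cM_T/\cM_{\tau-1}$. Subtracting this from $(T+1)(m+1)$ proves the claim.

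The inequality in (b) follows from \eqref{eq:defect} and \eqref{eq:sand}. Together with Lemmas \ref{lem:inf} and \ref{lem:lead}, it gives (a).

For (c), take a nonzero operator $\cS$ of degree $\mu$ and least order. By (b) its order is at most $\tau+\nu$. If $p_0=0$, then $\cS=\cS'\partial$, and the injectivity of $\partial$ gives $\cS'\in PSO(Y)$, contrary to minimality. So $p_0$ is nonzero and centred, and it has degree at most one by Lemma \ref{lem:inf}(c).

For (d), let $\cM$ and $\cN$ be the unions of the two chains. By \eqref{eq:defect}, the space $\cN/\cM$ is finite dimensional. The operators $y$ and $\partial$ act on it with $[\partial,y]=1$, so taking traces gives $\cN=\cM$. The spaces $Z_T=\{g\in B:g\rho\in\cM_T\}$ therefore exhaust $B$. By \eqref{eq:prim},
\[
Z_{T+1}=\{g\in B:\ \Gamma(g+f)\in Z_T\ \text{for some }f\in\R[y]\}.
\]
Hence they increase strictly until they reach $B$. As $Z_{\tau-1}$ has codimension at most $\nu$, we get $Z_{\tau+\nu-1}=B$. In particular $(\Gamma p_0)\rho=L_1\rho$ for an operator $L_1$ of order less than $\tau+\nu$. Then $p_0+\partial L_1$ annihilates $\rho$, and its adjoint is the required operator.

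Finally, suppose that $h$ has $\mu$ distinct critical values. Then $\R[y]$ maps onto $B/B'$, so $\cN_T=\cM_T+\cN_{T-1}$, and by induction $\cN_T=\cM_T+\cN_0$. Thus $\cN_T=\cM_T$ for $T\ge\tau+\nu-1$. The dimensions of $\cN_t/\cN_{t-1}$ are nonincreasing, at most $\mu$, and eventually equal to $m_t\ge\mu$. So they all equal $\mu$, and
\begin{equation}\label{eq:sum}
\sum_{t=\tau}^T(m_t-\mu)=\nu\qquad(T\ge\tau+\nu-1).
\end{equation}
When $a\ge\nu$ the two bounds in \eqref{eq:sand} agree, which completes (b).
\end{proof}

\begin{rem}
The targets $H_3+H_4$ and $H_1+H_4$ have $\nu=4$ and $\nu=3$. This accounts for the operators of sizes $(8,3)$ and $(7,3)$ computed for them in \cite{agg}.
\end{rem}

\subsection{Sharpness}\label{sec:models}

\begin{thm}\label{thm:sharp}
Let $p\ge3$. Consider either the class of all real polynomials of degree $p$, or the subclass of those with $h(-x)=(-1)^ph(x)$.
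\begin{itemize}
\item[(a)] For almost every $h$ in either class, and all $T\ge\tau$ and $m\ge\mu$,
\[
\dim PSO_{T,m}(Y)=\max\{0,\ (T-\tau+1)(m-\mu+1)-\nu\}.
\]
\item[(b)] For almost every $h$ in the subclass, the least order of a Stein operator with $p_0=y$ is $\tau+1$. The least degree of such an operator of that order is $\mu+\nu-1$.
\end{itemize}
\end{thm}

The proof occupies Sections \ref{sec:models}--\ref{sec:zero}. For fixed $(T,m)$, the equation $(h')^{2T+1}w^{-1}L\rho=0$ is a linear system for the coefficients of $L$, with entries polynomial in the coefficients of $h$. A minor that is nonzero for one $h$, over any extension field, is nonzero for almost every real $h$. It therefore suffices to bound the dimension from above for one model in each class.

Let $\K$ be the completed field of Puiseux series in $\eps$ over $\C$. Its absolute value is non-Archimedean, equals one on $\C^*$, and has $|\eps|<1$. \emph{Reduction} means passage to the residue field $\C$. A radius $R>0$ is \emph{generic} if $R\notin|\eps|^{\mathbb Q}$. Put $\beta_0=0$ and $\beta_k=\eps^{N+1-k}$ for $1\le k\le N+1$. Our odd, even and general models are
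\[
h=u^{1/\kappa}\prod_{k=1}^N(u-\beta_k),\qquad
\begin{array}{c|ccccc}
&p&u&\kappa&\alpha&w\\\hline
\mathrm O&2N+1&x^2&2&1/2&\mathrm e^{-x^2/2}\\
\mathrm E&2N+2&x^2&1&1/2&\mathrm e^{-x^2/2}\\
\mathrm G&N+1&x&1&1&\mathrm e^{-x-\eps x^2/2}
\end{array}
\]
In each case $\rho=w/h'$, and $\rho\,\mathrm dy$ is proportional to $u^{\alpha-1}w\,\mathrm du$. Model G has the standard Gaussian weight in the variable $\eps^{1/2}x+\eps^{-1/2}$. Lemma \ref{lem:inf} has a formal proof and so holds over $\K$.

Let $R_j=|\beta_j|^{j+1/\kappa}\prod_{j<k\le N}|\beta_k|$, so that $0=R_0<\dots<R_{N+1}=1$. We call $R_j<R<R_{j+1}$ \emph{level $j$}, and at this level we put
\[
J=j+1/\kappa,\qquad n=\kappa J,\qquad \mu_j=\mu-\kappa(N-j),\qquad k_j=\tau-\mu_j.
\]

We now describe the branches of $\rho$ for $|y|$ at level $j$. The \emph{outer} branches have $u$ close to some $\beta_k$ with $j<k\le N$. They are power series converging for $|y|<R_k$. The \emph{inner} branches have $|\beta_j|<|u|<|\beta_{j+1}|$. On this annulus $h=Cu^J\varphi(u)$, where $C$ is constant and
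\[
\varphi(u)=\prod_{k\le j}(1-\beta_k/u)\prod_{j<k\le N}(1-u/\beta_k),\qquad|\varphi-1|<1.
\]
Lagrange inversion in the coordinate $u\varphi^{1/J}$ gives, up to a factor in $\C^*$,
\begin{equation}\label{eq:series}
\rho=y^{-1}\sum_{i\in\Z}c_i\,(y/C)^{s_i},\qquad s_i=\frac{i+\alpha}{J},\qquad c_i=[u^i]\bigl(w\varphi^{-s_i}\bigr).
\end{equation}
Expand $\varphi^{-s_i}$ binomially. For $i\ge0$ the single largest contribution to $c_i$ comes from the factor containing $\beta_{j+1}$, or from $w$ if $j=N$. For $i<0$ it comes from the factor containing $\beta_j$. Hence
\begin{equation}\label{eq:sizes}
|c_i|=|\beta_{j+1}|^{-i}\quad(i\ge0),\qquad |c_i|=|\beta_j|^{-i}\quad(i<0,\ s_i\notin\Z).
\end{equation}
If $i<0$ and $s_i\in\Z$, then $c_i=0$, because $\varphi^{-s_i}$ has no power of $u$ below $u^{js_i}$ and $i<js_i$. For $j<N$ and $i\ge0$, the reduction of $c_i\beta_{j+1}^i$ is $\gamma(s_i):=(s_i)_i/i!$, where $(s)_i$ is the rising factorial.

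Split \eqref{eq:series} into \emph{class sums} according to $i$ modulo $n$, or equivalently $s_i$ modulo $\Z$. An operator annihilating $\rho$ annihilates every class sum. Exactly $\mu_j$ classes have non-integer $s_i$; we call these \emph{fractional}. The remaining class, if any, and the outer branches span a space $U_j$ of power series. Since the branches span a space of dimension $\tau$, we have $\dim U_j=k_j$.

At a generic radius $R$, a nonzero convergent series $f=\sum f_sy^{s-1}$ has a unique term of largest size $\|f\|=|f_s|R^{s-1}$. We call this $s$ the \emph{exponent} of $f$ at $R$. The elements of $U_j$ realise $k_j$ distinct exponents, all positive integers. Indeed, choose a largest $k_j\times k_j$ minor in the matrix of terms of a basis, and apply Cramer's rule.

By \eqref{eq:sizes}, the class $i=0$ has exponent $s_0$ throughout the level. The exponent of a fractional class $1\le i<n$ changes exactly once, from $s_i-\kappa\in(-\kappa,0)$ to $s_i\in(0,\kappa)$. This \emph{switch} occurs when
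\[
(R/|C|)^{\kappa}=|\beta_{j+1}|^i|\beta_j|^{n-i},
\]
so different switches occur at different radii. Level $j\ge1$ has $2j-1$, $j$ or $j-1$ switches in models O, E or G respectively, and level $0$ has none. The totals are
\begin{equation}\label{eq:switch}
\mathrm O:\ \nu/2,\qquad\mathrm E:\ \nu,\qquad\mathrm G:\ \nu-\lfloor(p-1)/2\rfloor,
\end{equation}
where in model G we use the generic value $\nu=\lfloor(p-1)^2/2\rfloor$.

\subsection{A lattice path}\label{sec:path}

Let $L=\sum\lambda_{it}y^i\partial^t\ne0$ annihilate $\rho$, with $i\le m$ and $t\le T$. In model O, the parts of $L$ with $i-t$ even and odd annihilate $\rho$ separately, and we assume that $L$ is one of them. Write
\[
Ly^{s-1}=\sum_dQ_d(s)y^{s-1+d},\qquad Q_d(s)=\sum_t\lambda_{d+t,t}(s-1)\cdots(s-t).
\]
Let $R$ be generic and at level $j$. The monomials attaining $\|L\|=\max|\lambda_{it}|R^{i-t}$ lie on one diagonal $i-t=d$, and $d=d(R)$ is nondecreasing in $R$. Let $q\in\C[s]$ be the reduction of $Q_d$ after its largest coefficient has been scaled to one. Put $t_R=\deg q$ and $i_R=d+t_R$. Thus $y^{i_R}\partial^{t_R}$ is the last monomial attaining $\|L\|$.

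Order the cells $(i,t)$ of the box $\{0,\dots,a-1\}\times\{0,\dots,b-1\}$ first by $i-t$ and then by $t$. Set $e=d+k_j$. Let $v$ count the distinct negative non-integer roots of $q$ that are not exponents of fractional classes at $R$. Define $P(R)$ to be the point with $i-t=e$ and $\min(i,t)=v$.

\begin{prop}\label{prop:path}
The points $P(R)$ and $(i_R-\mu_j,t_R-\tau)$ belong to the box and lie on the same diagonal, and the first does not exceed the second. The map $R\mapsto P(R)$ is nondecreasing, and it increases strictly at every switch.
\end{prop}

\begin{proof}
\emph{Step 1: roots of $q$.} If $Lf=0$ and $f$ has exponent $s$, then the coefficient of $y^{s-1+d}$ in $Lf$ shows that $q(s)=0$. So $q$ has at least $\mu_j+v$ non-integer roots and $k_j$ integer roots. If $d<0$, it also vanishes at $1,\dots,-d$, by the form of $Q_d$. Hence
\[
t_R-\tau\ge v,\qquad i_R-\mu_j\ge v.
\]
The difference $(i_R-\mu_j)-(t_R-\tau)$ equals $e$.

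\emph{Step 2: the outer critical values.} Clearly $t_R-\tau\le b-1$. We prove that $i_R\le m-\kappa(N-j)$, which says that $i_R-\mu_j\le a-1$.

Fix $j<k\le N$. After $u$ is rescaled by $\beta_k$, the polynomial $h$ reduces to a multiple of $u^{k-1+1/\kappa}(u-1)$, which has a simple nonzero critical point. This gives $\kappa$ critical values $c$ with $|c|=R_k$; they are opposite when $\kappa=2$. Near each of them, a branch of $\rho$ has the form
\[
\sum_{i\ge0}\psi_i(y-c)^{(i-1)/2},\qquad\psi_0\neq0,\quad|\psi_i|\le|\psi_0|R_k^{-i/2}.
\]

Write $L=\sum A_t(y)\partial^t$ and $\|A_t\|_{R'}=\max_i|\lambda_{it}|R'^{\,i}$. As $R$ is generic, a unique $t$ maximises $\|A_t\|_{R_k}R^{-t}$. Suppose that $|A_t(c)|=\|A_t\|_{R_k}$. Expand $L$ about $c$ and measure it at radius $R<R_k$. Then $A_t(c)\partial^t$ strictly dominates all other terms. The argument of Step 1 gives $\partial^t(y-c)^{-1/2}=0$, which is false. So the rescaled reduction of $A_t$ has at least $\kappa$ nonzero roots.

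It follows that the convex function $\log R'\mapsto\log\max_t\|A_t\|_{R'}R^{-t}$ gains slope at least $\kappa$ at each of $R_{j+1},\dots,R_N$. Its slope just to the right of $R'=R$ is $i_R$, and its slope never exceeds $m$. This proves the bound.

\emph{Step 3: motion within a level.} If $d$ increases, so does $e$. While $d$ is constant, so is $q$, and $v$ changes only at a switch. There a negative root of $q$ ceases to be an exponent, and $v$ increases by one.

\emph{Step 4: passage to the next level.} Let $j<N$. Let $(d,q)$ and $(\hat d,\hat q)$ be the data just below and just above $R_{j+1}$. The class $i=0$ of level $j$ is annihilated by $L$, so its coefficients satisfy a finite recurrence. Its terms with $i\ge0$ all have the same size at $R_{j+1}$. We reduce the recurrence at this radius, for large $i$.

If $\hat d=d$, then $q$ has infinitely many roots, which is impossible. Hence $\hat d\ge d+\kappa$, using parity in model O. Since $k_{j+1}=k_j-\kappa$, the number $e$ increases unless $\hat d=d+\kappa$.

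In the latter case $e$ is unchanged and only two diagonals contribute. Thus $q(s+\kappa)\gamma(s+\kappa)=C'\hat q(s)\gamma(s)$ for infinitely many $s$, with $C'\in\C^*$. Computing $\gamma(s+\kappa)/\gamma(s)$ gives the polynomial identity
\[
q(s+\kappa)\,\bigl((J+1)s-\alpha\bigr)_{n+\kappa}=C'\,\hat q(s)\,(s)_\kappa\,(Js-\alpha+1)_n .
\]
The last two factors do not vanish for $s<-\kappa$. So each negative non-integer root $s$ of $q$ gives a root $s-\kappa<-\kappa$ of $\hat q$. All exponents exceed $-\kappa$, and therefore $v$ does not decrease.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(a) for the subclass]
Take $R$ close to $1$. In model E, Proposition \ref{prop:path} and \eqref{eq:switch} show that $\lambda_{i+\mu,t+\tau}\ne0$ for some cell $(i,t)$ beyond the first $\nu$. So $L$ is determined by $\max\{0,ab-\nu\}$ of its coefficients.

In model O the path stays among the cells with one parity of $i-t$, and there are $\nu/2$ switches. The numbers $n_\pm$ of cells of the two parities differ by at most one. The dimension is therefore at most $\sum_\pm\max\{0,n_\pm-\nu/2\}=\max\{0,ab-\nu\}$. Theorem \ref{thm:all}(b) gives the reverse inequality.
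\end{proof}

\subsection{Polynomials without symmetry}

Model G has $K=\lfloor(p-1)/2\rfloor$ switches too few. We find the missing conditions at $|x|=|\eps|^{-1}$.

\begin{proof}[Proof of Theorem \ref{thm:sharp}(a) for the full class]
We may assume that $a\le p-2$ or $b\le p$. Indeed, if $a\ge p-1$, then $ap\ge\nu$. The case $b>p$ then follows from $b=p$, since by Lemma \ref{lem:lead} each increase of $T$ adds at most $a$ to the dimension. Under our assumption, the weight $\omega(i,t)=pi-(p-1)t$ is strictly increasing along the ordered box. Note also that $\omega(\mu,\tau)=0$.

Put $\xi=\eps x$, $\eta=\eps^py$ and $\sigma=\eps^{1-p}\partial\rho/\rho$. On $|\xi|=1$, the functions $\eta$ and $p\eta\sigma$ reduce to $\xi^p$ and $-\xi-\xi^2$. Let $\Pi(\eta,\sigma)$ be the polynomial $\sum\lambda_{it}\eps^{-\omega(i,t)}\eta^i\sigma^t$, scaled so that its largest coefficient is one. We have $\partial^t\rho/\rho=\eps^{(p-1)t}(\sigma+\eps\,\mathrm d/\mathrm d\eta)^t1$. So $L\rho=0$ gives
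\begin{equation}\label{eq:wkb}
\Pi+\frac\eps2\,\Pi_{\sigma\sigma}\frac{\mathrm d\sigma}{\mathrm d\eta}=O(\eps^2)\qquad(|\xi|=1).
\end{equation}
In particular, the reduction of $\Pi$ factors as $FG$, where
\[
F(\eta,\sigma)=\eta^{-1}\prod_{\xi^p=\eta}(p\eta\sigma+\xi+\xi^2)
\]
is the equation of the reduced curve. The polynomial $F$ consists of nonzero multiples of $\eta^{p-1}\sigma^p$, $1$ and $\eta$, and of terms $(\eta\sigma)^k$ with $1\le k\le p/2$. Its least weight is $0$, and $\eta$ is its only term of greatest weight. Its bidegree is $(\mu,\tau)$, so $G$ is supported in the box.

For $R$ close to $1$, the coefficient $\lambda_{i_Rt_R}$ has maximal absolute value. Hence every monomial of $FG$, and so of $G$, has weight at least $\omega(i_R,t_R)=\omega(i_R-\mu,t_R-\tau)$. By Proposition \ref{prop:path}, the support of $G$ avoids the first $\nu-K$ cells.

For $1\le k\le K$, let $\zeta=\mathrm e^{2\pi\mathrm ik/p}$, $\xi_1=-1/(1+\zeta)$ and $\xi_2=\zeta\xi_1$, so that $\xi_1+\xi_2=-1$. Both parameters give the point
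\[
\eta=(-1)^{p+k}z_k^{-p},\qquad p\eta\sigma=z_k^{-2},\qquad z_k=2\cos(\pi k/p)>0,
\]
of the reduced curve. No third branch passes through it, since $\xi+\xi^2$ is quadratic. Thus $F=F_\sigma=0\ne F_{\sigma\sigma}$ there. The two branches have different slopes, because the values of $\xi+2\xi^2$ at $\xi_1$ and $\xi_2$ differ.

By Hensel's lemma the crossing lifts to two points of $\K$ with exactly the same $\eta$ and $\sigma$. Subtracting \eqref{eq:wkb} at these two points shows that $(FG)_{\sigma\sigma}$ vanishes at the crossing. So $G$ vanishes there.

At the $k$-th crossing, the monomial $\eta^i\sigma^t$ equals a constant independent of $k$ times $(-1)^{ke}z_k^{-(pe+2t)}$, where $e=i-t$. Two cells have the same pair $(e\bmod2,\ pe+2t)$ only if they differ by a multiple of $(p-2,p)$, which our assumption excludes. By Lemma \ref{lem:sign}, $G$ has at least $K+1$ terms. Its last cell $(i,t)$ therefore lies beyond the first $\nu$. The term of greatest weight in $FG$ shows that $\lambda_{i+1,t}\ne0$. Again $L$ is determined by $\max\{0,ab-\nu\}$ coefficients.
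\end{proof}

\subsection{Zeroth-order term $y$}\label{sec:zero}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(b)]
Let $h$ satisfy part (a). Operators of order $\tau$ have degree at least $\mu+\nu$, so $\deg p_0\ge\nu+1\ge2$ by Lemma \ref{lem:inf}(c). The space $PSO_{\tau+1,\mu+\nu-1}(Y)$ has dimension $\nu$. On it, the map $\cS\mapsto p_0$ is injective, because $PSO_{\tau,\mu+\nu-1}(Y)=0$. Its values are centred polynomials of degree at most $\nu$, and these also form a space of dimension $\nu$. So $p_0=y$ occurs.

It remains to exclude $m=\mu+\nu-2$. We may assume $\nu\ge2$, so that $a=\nu-1$ and $b=2$. The condition that $p_0$ be a multiple of $y-\E[h(X)]$ is linear in $L$, so we may again work in models O and E. The case $p_0=0$ is excluded by Section \ref{sec:path}. Suppose then that
\[
L=p_0+\partial L_1\ \text{ annihilates }\rho,\qquad p_0=y-\E[h(X)].
\]
In model E we have $|p_0(0)|=1$. In model O we have $p_0=y$, and we keep only the odd diagonals of $L$. By \eqref{eq:prim}, $L_1\rho=\Phi:=w\,\delta^{-1}h$.

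\emph{Claim: if $e>0$, then $q$ has at least $k_j+1$ integer roots, counted with multiplicity.}

Grant the claim. For $e>0$ it gives $t_R\ge\tau+v+1$, so $v=0$ and $t_R=\tau+1$. Then $(e+1,1)$ is in the box, so $e\le a-2$. In model E this leaves at most $\nu$ values for $P(R)$, including the cells with $e\le0$. In model O, where $e$ is even, it leaves at most $\nu/2$. Both contradict \eqref{eq:switch}.

To prove the claim, write $L_1f=\chi(f)-\int_0^yp_0f$ for $f\in U_j$, where $\chi(f)\in\K$. We estimate $\chi$ on some elements $f_1,\dots,f_M$ of $U_j$.
\begin{itemize}
\item In model E, take the outer branches near $\beta_k$, for $k=N,\dots,j+1$. By Lagrange inversion, their rescaled Taylor coefficients reduce to $\binom{-1/2-k(i+1)}{i}\ne0$. Their constant terms have size $|\beta_k|^{1/2}/R_k$. The series $\Phi$ is odd, with $|\Phi'(0)|=1$ and coefficients of size at most one, so $|\chi|=|\beta_k|^{1/2}$.
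\item In model O, take the sums of all inner branches of level $k-1$, for $k=N+1,\dots,j+1$. These are even power series with constant terms of size $|\beta_k|^{1/2}/R_k$, and \eqref{eq:sizes} gives the other sizes. Since $|\Phi(0)|=1$ and $|\Phi(x)-\Phi(0)|<1$ for $|x|<1$, we have $|\chi|=1$.
\end{itemize}
In both cases $\kappa(M-1)=k_j-1$. Let $r_1>\dots>r_M>R$ be the corresponding radii $R_k$, and normalise $f_l(0)=1$. Then $f_l$ is a series in $y^\kappa$ whose coefficient of $y^{\kappa i}$ has size $r_l^{-\kappa i}$. Moreover $r_1=|\chi(f_1)|>|\chi(f_2)|>\cdots$.

Let $\tilde f_l$ be the combination of $f_1,\dots,f_l$, given by Cramer's rule, that vanishes to order $\kappa(l-1)$ at $0$. By the rearrangement inequality, the determinants giving its remaining coefficients and $\chi(\tilde f_l)$ each have a unique largest term. Reading these off shows that $\tilde f_l$ has exponent $\kappa(l-1)+1$ and
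\begin{equation}\label{eq:ratio}
\frac{|\chi(\tilde f_l)|}{\|\tilde f_l\|}=r_1\prod_{i=2}^l(r_i/R)^\kappa .
\end{equation}
These ratios increase strictly with $l$, and none exceeds $\|L_1\|$.

If $M\ge1$, it follows that $\|\partial L_1\|=\|L_1\|/R>1\ge\|p_0\|$. If $M=0$, we are in model E with $d=e>0$, and $\|L\|>|Q_0(0)|=1=\|p_0\|$. In either case $p_0$ does not affect $q$. So $q(s)=(s+d)q_1(s)$, where $q_1$ is the corresponding polynomial for $L_1$.

If $-d$ is not an exponent of $U_j$, it is the additional root. Otherwise $1\le-d=k_j-e<k_j$, and $d$ is odd in model O. Hence $-d=\kappa(l-1)+1$ for some $l<M$. By \eqref{eq:ratio} and $\|L_1\|>R$, we have $\|L_1\tilde f_l\|<\|L_1\|\,\|\tilde f_l\|$. Therefore $q_1(-d)=0$, and $-d$ is a double root of $q$.
\end{proof}

\subsection{Multidimensional case}

In several variables, $APSO(Y)$ is defined by the same chain with $\Gamma g=-\nabla h\cdot\nabla\mathcal L^{-1}g$. Here $\mathcal L=\Delta-x\cdot\nabla$ is the Ornstein--Uhlenbeck operator and $\mathcal L^{-1}$ its pseudo-inverse.

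\begin{prop}\label{prop:multi}
Let $p\ge3$, and fix a number of variables that is at least two. Then $APSO(Y)=\{0\}$ for every monomial of degree $p$ involving at least two variables, and for almost every polynomial of degree $p$. In particular, $X_1X_2X_3$ and $X_1^2X_2^2$ have no nonzero algebraic Stein operator.
\end{prop}

\begin{proof}
It suffices to show that $1$ and the polynomials $\Gamma^t(h^k)$, with $t\ge0$ and $k\ge1$, are linearly independent. The terminal condition $\sum_t\Gamma^{T-t}p_t(h)=0$ then makes every $p_t$ constant, and the moment conditions make the constants zero.

Let $h$ be a monomial with coefficient one, and put $V=\nabla h\cdot\nabla$. Choose a set $I$ of variables in which $h$ has degree $p'$ with $2\le p'<p$. One variable of exponent at least two will do; if there is none, take two variables of $h$. The operator $V$ preserves nonnegative coefficients. On polynomials with such coefficients and positive least $I$-degree, it raises that degree by exactly $p'-2$.

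So $V^th^k$ is nonzero, with degree $pk+(p-2)t$ and least $I$-degree $p'k+(p'-2)t$. These two numbers determine $(k,t)$, so the $V^th^k$ are independent. The highest homogeneous part of $\Gamma^t(h^k)$ is a positive multiple of $V^th^k$, which settles the monomial case. The coefficients of $\Gamma^t(h^k)$ are polynomial in those of $h$, so each finite subfamily remains independent for almost every $h$.
\end{proof}

\section{Applications to Gaussian Hermite polynomials}\label{sec:hermite}

For $H_p$ we have $\nu=(p-1)^2/2$ when $p$ is odd, and $\nu=\binom{p/2}{2}$ when $p$ is even. In the notation \eqref{eq:par}, the pairs $(T,m)$ conjectured in \cite[Section 4]{agg} for $p\ge3$ become
\begin{center}
\begin{tabular}{l|cc}
&least order&least degree\\\hline
$p_0=y$&(a) $(\tau+1,\ \mu+\nu-1)$&(b) $(\tau+\nu,\ \mu)$\\
arbitrary $p_0$&(c) $(\tau,\ \mu+\nu)$&(d) $(\tau+\nu,\ \mu)$
\end{tabular}
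\end{center}

\begin{cor}
Let $p\ge3$. All four formulas hold exactly for almost every polynomial with the degree and parity of $H_p$. For $Y=H_p(X)$ itself:
\begin{itemize}
\item[(i)] The order in (c) and the degree in (b) and (d) are the true minima. They are attained by operators whose other parameter is at most the conjectured value.
\item[(ii)] No operator has both the least order and the least degree, and every operator with $p_0=y$ has order at least $\tau+1$.
\item[(iii)] $\dim PSO_{T,m}(Y)=(T-\tau+1)(m-\mu+1)-\nu$ whenever $T\ge\tau+\nu-1$ and $m\ge\mu+\nu-1$.
\end{itemize}
\end{cor}

\begin{proof}
The first assertion and (i) follow from Theorems \ref{thm:all} and \ref{thm:sharp}. The polynomial $H_p$ has $\mu$ distinct critical values \cite[Section 4.1]{agg}, so (iii) is Theorem \ref{thm:all}(b). Since $\nu\ge1$ and $m_t$ is nonincreasing, \eqref{eq:sum} gives $m_\tau>\mu$. With Lemma \ref{lem:inf}(c), this proves (ii).
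\end{proof}

\begin{rem}
Item (i) proves the conjecture of \cite{agg} that their lower bound on the degree is attained for every $p$. For $H_p$ itself, formula (a) and the minimality of the second parameter in (b)--(d) remain open. By \eqref{eq:sum}, formula (c) is equivalent to the single condition $m_{\tau+1}=\mu$.
\end{rem}

\appendix
\section{Auxiliary lemma}\label{app}

\begin{lem}\label{lem:sign}
Let $z_1>\dots>z_K>0$. Let $f$ and $g$ be complex Laurent polynomials, not both zero, with $f(z_k)+(-1)^kg(z_k)=0$ for all $k$. Then $f$ and $g$ together have at least $K+1$ terms.
\end{lem}

\begin{proof}
Taking real or imaginary parts, we may assume the coefficients real. By Descartes' rule, a Laurent polynomial with $l$ terms has at most $l-1$ positive zeros, counted with multiplicity. This settles the case in which $f$ or $g$ is zero.

Otherwise $(-1)^k(fg)(z_k)\le0$ for all $k$. Subtract from $fg$ a small positive multiple of a polynomial taking the value $(-1)^k$ at $z_k$. The result has at least $K-1$ zeros in $[z_K,z_1]$. By Hurwitz's theorem so does $fg$, with multiplicity. Descartes' rule for $f$ and for $g$ completes the proof.
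\end{proof}

\end{document}
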